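\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\thesubsection}{\arabic{subsection}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vh}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\on}{\operatorname}
\newcommand{\ol}{\overline}
\newcommand{\loc}{\mathrm{loc}}

\title[Sobolev regularity of roots: a short proof]
{A short proof of the Sobolev regularity of the roots of
G\r{a}rding hyperbolic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rainer proved that the roots of a G\r{a}rding hyperbolic polynomial along a
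$W^{2,1}$-curve can be chosen of class $W^{2,1}$, uniformly in parameters.
We give a short proof which needs only G\r{a}rding's convexity theorem and real
analysis in one variable. It also yields an explicit linear estimate, and it
replaces the integrable bound in the parameters by a constant.
\end{abstract}

\maketitle

\subsection{Introduction}

By a classical theorem of Rellich \cite{Rellich}, the eigenvalues of a $C^1$-curve
of symmetric matrices can be numbered so that they are $C^1$-functions. More
smoothness of the curve does not make their derivatives H\"older continuous:
Kriegl and Michor \cite{KM} found a $C^\infty$-curve of symmetric $2\times 2$
matrices for which no numbering is of class $C^{1,\alpha}$ with $\alpha>0$.

Rainer \cite{Rainer} discovered that the derivatives are nevertheless absolutely
continuous, and that this is a property of all \emph{G\r{a}rding hyperbolic
polynomials}; see also the survey \cite[Section 3]{PR}. His main theorem has three
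parts. Along a curve of class $W^{2,1}_{\loc}$, every differentiable system of the
roots is of class $W^{2,1}_{\loc}$; such a system exists; and the result is uniform
in difference-convex families of curves.

The only proof we know of is the original one. It shows that the derivatives of
the roots have bounded variation by Hartman's theorems on difference-convex
functions and the mixing lemma of Vesel\'y and Zaj\'{\i}\v{c}ek. It then establishes
the Luzin (N) property by induction on the degree, splitting the polynomial and
applying a superposition theorem for Sobolev spaces. Existence rests on the
localizations of Atiyah, Bott, and G\r{a}rding and on a combinatorial rearrangement
of the roots. Uniformity is obtained by slicing $BV$-functions of several variables.

We will prove all three parts without these tools, see Theorem \ref{thm:main}.
We work with the right derivatives $u_1,\ldots,u_d$ of the ordered roots. These
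may jump, but convexity makes them almost monotone, and where the multiplicity of
the root is fixed they are given by a rational formula. For every differentiable
root $\la$ this leads to the inequality
\[
  |\la'(b)-\la'(a)| \le \sum_{j=1}^d \int_a^b |u_j'|\,dt,
\]
from which both regularity and uniformity are read off. For existence we number
the pairs (root, slope) continuously; the roots are then automatically $C^1$.

The conclusions are somewhat stronger than those in \cite{Rainer}. We get the
explicit estimate \eqref{eq:estimate}. The bound in families is a constant, valid
for every parameter, instead of an integrable function. And a $C^1$-system exists
along every $C^1$-curve, difference-convex or not.

Three ideas are taken from \cite{Rainer}: to use the convexity of the sums of the
largest roots, to control the size of images under the derivative of a root, and
to invoke Darboux's theorem. Further sources are named in Remarks
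\ref{rem:submonotone} and \ref{rem:credit}.

\subsection{Hyperbolic polynomials}

\begin{definition}
Let $v\in\R^n$. A real form $f$ of degree $d\ge1$ on $\R^n$ is
\emph{G\r{a}rding hyperbolic} with respect to $v$, in symbols
$f\in\on{Hyp}^d_n(v)$, if $f(v)\neq0$ and, for each $y\in\R^n$,
\begin{equation}\label{eq:factor}
  f(y-Tv)=f(v)\prod_{j=1}^d\big(\la_j^\downarrow(y)-T\big)
\end{equation}
with real numbers $\la_1^\downarrow(y)\ge\cdots\ge\la_d^\downarrow(y)$.
\end{definition}

We need one theorem about these polynomials.

\begin{theorem}[G\r{a}rding {\cite[Theorem 2]{Garding}}]\label{thm:Garding}
For every $f\in\on{Hyp}^d_n(v)$ the largest root $\la_1^\downarrow$ is a convex
function on $\R^n$.
\end{theorem}

As observed in \cite{BGLS}, it follows that all the sums
\[
  \si_k:=\la_1^\downarrow+\cdots+\la_k^\downarrow,\qquad k=1,\ldots,d,
\]
are convex. Indeed, $\prod_{\#J=k}\sum_{j\in J}\la_j^\downarrow(y)$ is a homogeneous
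symmetric polynomial in the roots, hence a form in $y$. Since
$\la_j^\downarrow(y-Tv)=\la_j^\downarrow(y)-T$, this form is hyperbolic with respect
to $v$, and its largest root is $\si_k/k$.

Being convex and positively homogeneous, $\si_k$ satisfies
$\si_k(y)-\si_k(z)\le\si_k(y-z)$ and is therefore globally Lipschitz. So is
$\la_k^\downarrow=\si_k-\si_{k-1}$, where $\si_0:=0$. We fix a common Lipschitz
constant $L=L(f,v)$ of all the $\si_k$ and $\la_k^\downarrow$.

\subsection{Right derivatives and convex functions}

Throughout, $I\subseteq\R$ is an open interval. Sobolev functions on $I$ are
identified with their continuous representatives, so that $W^{2,1}_{\loc}(I)$
consists of the $C^1$-functions with locally absolutely continuous derivative.
A mapping is \emph{difference-convex} ($DC$) if each component is a difference of
two continuous convex functions. Integrating the positive and the negative part of
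the second derivative twice, we see that
\begin{equation}\label{eq:inclusion}
  W^{2,1}_{\loc}(I)\subseteq C^1(I)\cap DC(I).
\end{equation}

We write $D^+$ and $D^-$ for right and left derivatives, and $|E|$ for the outer
Lebesgue measure of $E\subseteq\R$. A prime always denotes the \emph{pointwise}
derivative. Let us recall three elementary facts about real functions.
\begin{enumerate}
\item[(A)] \emph{A function $\vh$ has only countably many zeros at which $D^+\vh$
exists and is not zero.} For such zeros are the left endpoints of disjoint open
intervals on which $\vh\ne0$.
\item[(B)] \emph{A continuous function on $I$ whose right derivative exists and
vanishes off a countable set is constant.} See \cite[Chapter I, \S2]{Bourbaki}.
\item[(C)] \emph{If $\vh$ is locally absolutely continuous on an open set
$\Omega\subseteq\R$, then $|\vh(E)|\le\int_E|\vh'|\,dt$ for all Borel sets
$E\subseteq\Omega$.} This is clear for intervals, hence for open sets, and follows
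in general by outer regularity.
\end{enumerate}

Convexity enters the proof through the following lemma.

\begin{lemma}\label{lem:convex}
Let $\si:\R^n\to\R$ be convex and $L$-Lipschitz, and let $x\in C^1(I,\R^n)$.
\begin{enumerate}
\item The function $g:=D^+(\si\circ x)$ is defined on all of $I$. It is right
continuous, and its left limit at each point exists and equals $D^-(\si\circ x)$.
\item If $I$ is bounded and $x\in W^{2,1}(I,\R^n)$, then $g'$ exists a.e.\ and
\[
  \int_I|g'|\,dt\le 4L\big(\|x'\|_{L^\infty}+\|x''\|_{L^1}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The directional derivative
$\si'(y;w)=\lim_{h\downarrow0}(\si(y+hw)-\si(y))/h$ exists by convexity, and it is
$L$-Lipschitz in $w$. Since $\si$ is Lipschitz, $g(t)$ exists and equals
$\si'(x(t);x'(t))$. In particular $|g|\le L|x'|$.

For $a<b$ in $I$ let $w:=(x(b)-x(a))/(b-a)$, the mean of $x'$ over $[a,b]$. The
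convex function $h\mapsto\si(x(a)+hw)$ has a non-decreasing right derivative, so
$\si'(x(a);w)\le\si'(x(b);w)$. Replacing $w$ by $x'(a)$ on the left and by $x'(b)$
on the right gives
\begin{equation}\label{eq:monotone}
  g(a)\le g(b)+2L\on{diam}x'([a,b]).
\end{equation}

(1) Let $a<b$ tend to $t$ from the same side, in such a way that $g(a)$ tends to
the upper and $g(b)$ to the lower limit of $g$ on that side. By
\eqref{eq:monotone} these two limits agree. Thus $g$ has one-sided limits at $t$.
They are the one-sided derivatives of $\si\circ x$ at $t$, because this locally
Lipschitz function is an indefinite integral of $g$.

(2) Fix $t_0\in I$. By \eqref{eq:monotone}, $G(t):=g(t)+2L\int_{t_0}^t|x''|\,ds$ is
non-decreasing. So $G'$ exists a.e.\ and
\[
  \int_IG'\,dt\le\sup G-\inf G\le2L\|x'\|_{L^\infty}+2L\|x''\|_{L^1}.
\]
It remains to note that $|g'|\le G'+2L|x''|$ a.e.
\end{proof}

\begin{remark}\label{rem:submonotone}
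Inequality \eqref{eq:monotone} and part (1) are one-dimensional instances of
Spingarn's submonotonicity \cite{Spingarn} and Mifflin's semismoothness
\cite{Mifflin}.
\end{remark}

We also use a textbook selection lemma, whose proof we recall. The distance of two
unordered $d$-tuples $[z_j]$ and $[w_j]$ of points in $\R^2$ is
$\min_\pi\max_j|z_j-w_{\pi(j)}|$, where $\pi$ runs through the permutations.

\begin{lemma}[{\cite[Theorem II.5.2]{Kato}}]\label{lem:selection}
An unordered $d$-tuple of points in $\R^2$ which depends continuously on $t\in I$
can be numbered so as to give $d$ continuous maps $I\to\R^2$.
\end{lemma}

\begin{proof}
Let $F\subseteq I$ be the closed set where all $d$ points coincide. Near any
$t\notin F$ the tuple separates into two shorter continuous tuples, so it has a
continuous numbering there, by induction on $d$. Continuous numberings on adjacent
compact intervals fit together after one of them is permuted. Hence each component
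of $I\setminus F$ carries one. At the points of $F$ every numbering is continuous.
\end{proof}

\subsection{Roots of G\r{a}rding hyperbolic polynomials}

Let $f\in\on{Hyp}^d_n(v)$ and $x\in C^1(I,\R^n)$. We put
\[
  \nu_j:=\la_j^\downarrow\circ x=\si_j\circ x-\si_{j-1}\circ x,
  \qquad u_j:=D^+\nu_j .
\]
By Lemma \ref{lem:convex}, $u_j$ is defined everywhere, is right continuous, and
has the left limits $D^-\nu_j$. Clearly $|\nu_j|\le L|x|$ and $|u_j|\le L|x'|$.
If $I$ is bounded and $x\in W^{2,1}(I,\R^n)$, then moreover $u_j'$ exists a.e.\ and
\begin{equation}\label{eq:integrable}
  \int_I|u_j'|\,dt\le8L\big(\|x'\|_{L^\infty}+\|x''\|_{L^1}\big).
\end{equation}

A \emph{root of $f$ along $x$} is a function $\la:I\to\R$ with
$\la(t)\in\{\nu_1(t),\ldots,\nu_d(t)\}$ for all $t$. A \emph{system of the roots}
is a $d$-tuple of functions which at each point is a permutation of
$(\nu_1,\ldots,\nu_d)$.

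Let $\la$ be a continuous root and $t\in I$. If $s$ is close to $t$, then
$\la(s)=\nu_j(s)$ forces $\la(t)=\nu_j(t)$. Consequently,
\begin{equation}\label{eq:slopes}
  \on{dist}\Big(\frac{\la(s)-\la(t)}{s-t},\ \{u_j(t):\nu_j(t)=\la(t)\}\Big)\to0
  \quad\text{ as } s\downarrow t .
\end{equation}

The next two lemmas are responsible for regularity and existence, respectively.

\begin{lemma}\label{lem:image}
If $I$ is bounded and $x\in W^{2,1}(I,\R^n)$, then
\[
  \big|u_j([a,b])\big|\le\int_a^b|u_j'|\,dt
  \quad\text{ for all } [a,b]\subseteq I \text{ and all } j.
\]
\end{lemma}

\begin{proof}
Fix $j$. The curve $y:=x-\nu_jv$ is Lipschitz, and $D^+y=x'-u_jv$. Partition
$[a,b]$ into the Borel sets $E_1,\ldots,E_d$, where $t\in E_p$ if $\nu_j(t)$ has
multiplicity exactly $p$ as a root of $f(x(t)-Tv)$. The polynomial
$f_p:=\p_v^{p-1}f$ then satisfies
\[
  f_p(y)=0\quad\text{ and }\quad\nabla f_p(y)\cdot v\neq0\qquad\text{ on } E_p.
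\]
By (A), $D^+(f_p\circ y)=\nabla f_p(y)\cdot(x'-u_jv)$ vanishes at all but countably
many points of $E_p$. That is,
\begin{equation}\label{eq:formula}
  u_j=\vh_p:=\frac{\nabla f_p(y)\cdot x'}{\nabla f_p(y)\cdot v}
  \qquad\text{ on $E_p$, off a countable set.}
\end{equation}
As $y$ is Lipschitz and $x'$ is absolutely continuous, $\vh_p$ is locally
absolutely continuous on the open set where its denominator is not zero, and this
set contains $E_p$. By (A) applied to $u_j-\vh_p$, we have $u_j'=\vh_p'$ a.e.\ on
$E_p$. Countable sets have countable images, so (C) gives
\[
  \big|u_j([a,b])\big|\le\sum_{p=1}^d|\vh_p(E_p)|
  \le\sum_{p=1}^d\int_{E_p}|\vh_p'|\,dt=\int_a^b|u_j'|\,dt. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pairs}
If $x\in C^1(I,\R^n)$, then the unordered $d$-tuple of the pairs
$(\nu_j(t),u_j(t))\in\R^2$ depends continuously on $t\in I$.
\end{lemma}

\begin{proof}
The one-sided limits of $(\nu_j,u_j)$ at $t$ are $(\nu_j(t),D^\pm\nu_j(t))$, and the
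right one is the value at $t$. Let $c$ be one of the roots at $t$, and let
$J:=\{j:\nu_j(t)=c\}$. We must show that the lists $(D^+\nu_j(t))_{j\in J}$ and
$(D^-\nu_j(t))_{j\in J}$ agree up to order. Since $\la_j^\downarrow$ is Lipschitz,
\[
  \la_j^\downarrow\big(x(t)+hx'(t)\big)=\nu_j(t)+hD^\pm\nu_j(t)+o(h)
  \quad\text{ as } h\to0^\pm .
\]
Hence, by \eqref{eq:factor}, we have for each $Y\in\R$
\[
  \lim_{h\to0^\pm}\frac{f\big(x(t)+hx'(t)-(c+hY)v\big)}{h^{\#J}}
  =K\prod_{j\in J}\big(D^\pm\nu_j(t)-Y\big),
\]
where $K:=f(v)\prod_{j\notin J}(\nu_j(t)-c)\ne0$. The quotient on the left is a
rational function of $h$. Its two one-sided limits are finite, so they are equal.
Thus the two polynomials in $Y$ on the right coincide, and so do their roots.
\end{proof}

We now come to the theorem. The main theorem of \cite{Rainer} is contained in it:
take $I=\R$ in (1) and (2), and use the constant $C$ in (3) as the integrable
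majorant.

\begin{theorem}\label{thm:main}
Let $f\in\on{Hyp}^d_n(v)$ and let $I\subseteq\R$ be an open interval.
\begin{enumerate}
\item Let $x\in W^{2,1}_{\loc}(I,\R^n)$. Every differentiable root $\la$ of $f$
along $x$, and hence every differentiable system of the roots, is of class
$C^1\cap DC\cap W^{2,1}_{\loc}$ on $I$. If $I$ is bounded and
$x\in W^{2,1}(I,\R^n)$, then
\begin{equation}\label{eq:estimate}
  |\la|\le L|x|,\quad|\la'|\le L|x'|,\quad
  \|\la''\|_{L^1}\le8dL\big(\|x'\|_{L^\infty}+\|x''\|_{L^1}\big).
\end{equation}
\item Along any $x\in C^1(I,\R^n)$ there is a $C^1$-system of the roots of $f$, and
every differentiable root is $C^1$.
\item Let $I$ be bounded. Let $x$ be a locally $DC$ mapping from an open
neighborhood of $\ol I^{1+k}\subseteq\R^{1+k}$ to $\R^n$ such that
$x(\cdot,r)\in W^{2,1}(I,\R^n)$ for all $r\in\ol I^k$. Then there is a constant $C$
such that
\[
  \|\la(\cdot,r)\|_{C^1(\ol I,\R^d)}+\|\la(\cdot,r)\|_{W^{2,1}(I,\R^d)}\le C
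\]
for all $r\in\ol I^k$ and all $C^1$-systems $\la(\cdot,r)$ of the roots of $f$ along
$x(\cdot,r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In view of \eqref{eq:inclusion}, we may pass to relatively compact subintervals
and assume that $I$ is bounded and $x\in W^{2,1}(I,\R^n)$. By \eqref{eq:slopes},
$\la'(t)\in\{u_1(t),\ldots,u_d(t)\}$ for \emph{every} $t\in I$. So the first two
bounds in \eqref{eq:estimate} are clear. By Darboux's theorem, $\la'$ takes on
$[a,b]\subseteq I$ all values between $\la'(a)$ and $\la'(b)$. Together with
Lemma \ref{lem:image} this yields
\begin{equation}\label{eq:key}
  |\la'(b)-\la'(a)|\le\big|\la'([a,b])\big|\le\sum_{j=1}^d\big|u_j([a,b])\big|
  \le\int_a^b\sum_{j=1}^d|u_j'|\,dt .
\end{equation}
The integrand is in $L^1(I)$, by \eqref{eq:integrable}. Hence $\la'$ is absolutely
continuous with $|\la''|\le\sum_j|u_j'|$ a.e., and \eqref{eq:integrable} gives the
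third bound.

(2) By Lemmas \ref{lem:pairs} and \ref{lem:selection}, there are continuous maps
$(\la_i,\mu_i):I\to\R^2$, $i=1,\ldots,d$, which at each point are a permutation of
the pairs $(\nu_j,u_j)$. Apply (A) to the differences $\nu_j-\nu_l$: for $t$ outside
a countable set, $\nu_j(t)=\nu_l(t)$ implies $u_j(t)=u_l(t)$. For such $t$,
\[
  \{u_j(t):\nu_j(t)=\la_i(t)\}=\{\mu_i(t)\},
\]
and so $D^+\la_i(t)=\mu_i(t)$, by \eqref{eq:slopes}. By (B), $\la_i$ is a primitive
of the continuous function $\mu_i$. Thus $(\la_1,\ldots,\la_d)$ is a $C^1$-system.

If $\la$ is any differentiable root, then $\la'(t)\in\{\mu_1(t),\ldots,\mu_d(t)\}$
for all $t$. As in \eqref{eq:key} we get
$|\la'(b)-\la'(a)|\le\sum_i|\mu_i([a,b])|$, so $\la'$ is continuous.

(3) By \eqref{eq:estimate}, it is enough to bound $|x|$, $|\p_tx|$, and
$\|\p_t^2x(\cdot,r)\|_{L^1(I)}$ independently of $(t,r)$. We do this for each
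component, so let $x$ be real-valued. It is bounded on $\ol I^{1+k}$ by continuity.
Convex functions are locally Lipschitz. Hence, for some $M$ and $N$, the compact
cube $\ol I^{1+k}$ is covered by $N$ open balls, on each of which $x$ is a difference
of two convex $M$-Lipschitz functions. For fixed $r$, these balls cut out at most
$N$ intervals which cover $I$. On each of them $\p_tx(\cdot,r)$ is a difference of
two non-decreasing functions with values in $[-M,M]$. Therefore $|\p_tx|\le2M$ and
$\|\p_t^2x(\cdot,r)\|_{L^1(I)}\le4MN$.
\end{proof}

\begin{remark}\label{rem:credit}
For $p=d$, formula \eqref{eq:formula} says that $u_j$ is the derivative of the mean
of the roots. This case occurs in Rainer's proof of the Luzin (N) property; treating
all $p$ alike is what removes the splitting and the induction. Bounding an increment
by the measure of an image, as in \eqref{eq:key}, is the idea of the usual proof of
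the Banach--Zarecki theorem.

The rescaling in Lemma \ref{lem:pairs} is the one that defines the localization of
$f$ \cite{ABG}, and it is used in \cite{Rainer} as well; here no theorem on
localizations is needed. General results on $C^1$-selections of unordered tuples,
which could replace the direct argument in (2), are in \cite[Section II.5]{Kato},
\cite[Theorem 4.2]{DGT}, and \cite{Aiex}.
\end{remark}

\subsection{Eigenvalues of Hermitian matrices}

Take $f=\det$ on the space $\on{Herm}(d)$ of Hermitian $d\times d$ matrices with the
Frobenius norm, and let $v$ be the identity matrix. The roots are then the
eigenvalues. In this case even Theorem \ref{thm:Garding} can be avoided: by
\cite{Fan}, $\si_k(A)$ is the maximum of $\on{tr}(PA)$ over the orthogonal
projections $P$ of rank $k$, so $\si_k$ is convex and $\sqrt k$-Lipschitz. The
ordered eigenvalues are $1$-Lipschitz by Weyl's inequality. Thus Theorem
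\ref{thm:main} holds with $L=\sqrt d$, and in particular we have

\begin{corollary}
Every $C^1$-curve $A:I\to\on{Herm}(d)$ has a $C^1$-system of eigenvalues. If $I$ is
bounded and $A$ is of class $W^{2,1}$, then each differentiable eigenvalue $\la$ of
$A$ lies in $W^{2,1}(I)$, and
\[
  \|\la''\|_{L^1}\le8d^{3/2}\big(\|A'\|_{L^\infty}+\|A''\|_{L^1}\big).
\]
\end{corollary}

\begin{remark}
The term $\|A'\|_{L^\infty}$ cannot be omitted: the affine curve
$A(t)=\left(\begin{smallmatrix}t&1\\1&-t\end{smallmatrix}\right)$ has the
eigenvalues $\pm\sqrt{1+t^2}$.
\end{remark}

\begin{thebibliography}{10}

\bibitem{Aiex}
N.~S. Aiex, \emph{On Almgren's multiple-valued functions of class 1},
arXiv:2606.13002 (2026).

\bibitem{ABG}
M.~F. Atiyah, R.~Bott, and L.~G\r{a}rding, \emph{Lacunas for hyperbolic differential
operators with constant coefficients. I}, Acta Math. \textbf{124} (1970), 109--189.

\bibitem{BGLS}
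H.~H. Bauschke, O.~G\"uler, A.~S. Lewis, and H.~S. Sendov, \emph{Hyperbolic
polynomials and convex analysis}, Canad. J. Math. \textbf{53} (2001), 470--488.

\bibitem{Bourbaki}
N.~Bourbaki, \emph{Functions of a real variable}, Springer, Berlin, 2004.

\bibitem{DGT}
C.~De~Lellis, C.~R. Grisanti, and P.~Tilli, \emph{Regular selections for
multiple-valued functions}, Ann. Mat. Pura Appl. (4) \textbf{183} (2004), 79--95.

\bibitem{Fan}
K.~Fan, \emph{On a theorem of Weyl concerning eigenvalues of linear
transformations. I}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 652--655.

\bibitem{Garding}
L.~G\r{a}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech.
\textbf{8} (1959), 957--965.

\bibitem{Kato}
T.~Kato, \emph{Perturbation theory for linear operators}, second ed., Springer,
Berlin, 1976.

\bibitem{KM}
A.~Kriegl and P.~W. Michor, \emph{Differentiable perturbation of unbounded
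operators}, Math. Ann. \textbf{327} (2003), 191--201.

\bibitem{Mifflin}
R.~Mifflin, \emph{Semismooth and semiconvex functions in constrained optimization},
SIAM J. Control Optim. \textbf{15} (1977), 959--972.

\bibitem{PR}
A.~Parusi\'nski and A.~Rainer, \emph{Perturbation theory of polynomials and linear
operators}, arXiv:2308.01299 (2023).

\bibitem{Rainer}
A.~Rainer, \emph{Roots of G\r{a}rding hyperbolic polynomials},
arXiv:2012.01077 (2020).

\bibitem{Rellich}
F.~Rellich, \emph{Perturbation theory of eigenvalue problems}, Gordon and Breach,
New York, 1969.

\bibitem{Spingarn}
J.~E. Spingarn, \emph{Submonotone subdifferentials of Lipschitz functions},
Trans. Amer. Math. Soc. \textbf{264} (1981), 77--89.

\end{thebibliography}

\end{document}
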